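\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\db{{\bar\partial}}
\newcommand\fh{{\mathfrak h}}
\newcommand\Lie{{\mathcal L}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[SKT metrics on circle bundles and cones]{Strong K\"ahler with torsion metrics on circle bundles and cones: existence and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an $S^1$-bundle with curvature $\Omega$ over a compact normal almost contact metric manifold $(N,I,\xi,\eta,g)$. Fern\'andez, Fino, Ugarte and Villacampa determined when one natural Hermitian metric on $P$ is strong K\"ahler with torsion (SKT). Their equations imply that $\xi$ is Killing, and under this hypothesis we determine when $P$ has any SKT metric at all. If $N$ is quasi-Sasakian or $5$-dimensional, the only obstruction is the basic class of $d\eta\wedge d\eta+\Omega\wedge\Omega$. It vanishes on suitable Sasakian manifolds of every odd dimension. In the quasi-Sasakian case its vanishing forces a nonzero combination of $[d\eta]$ and $[\Omega]$ to be pseudo-effective, unless $P$ is K\"ahler. We deduce the Fino--Vezzoni conjecture for these bundles, and for all principal torus bundles over compact K\"ahler manifolds. All SKT Riemannian cones are also described.
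\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric with fundamental form $F$ on a complex manifold of dimension $m$ is \emph{strong K\"ahler with torsion} (\emph{SKT}), or \emph{pluriclosed}, if $dd^cF=0$. Equivalently, its Bismut connection \cite{Bi} has closed torsion. The metric is \emph{balanced} if $dF^{m-1}=0$. Every compact complex surface carries SKT metrics \cite{Ga}, but this fails in higher dimensions.

Torus bundles are a main source of examples. Sufficient conditions for their total spaces to be SKT were given by Grantcharov, Grantcharov and Poon \cite{GGP} and by Swann \cite{Sw}; see also \cite{CHP,FGV,GJS}. Recently Thiella \cite{Th} gave a cohomological criterion for LVMB manifolds fibring over projective toric manifolds.

A construction which does not require a torus fibration is due to Ogawa \cite{Og}. It gives an almost Hermitian structure $(J,h)$ on an $S^1$-bundle $P$, with curvature $\Omega$, over an almost contact metric manifold $(N^{2n+1},I,\xi,\eta,g)$. The main theorem of Fern\'andez, Fino, Ugarte and Villacampa \cite[Theorem 2.3]{FFUV} expresses the SKT condition for $h$ as two differential equations on $N$. It does not say when these can be solved, nor whether $(P,J)$ has other SKT metrics.

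In Section~\ref{bundles} we first observe that, for compact $N$, those equations force $\xi$ to be Killing. Thus $N$ is Sasaki with torsion in the sense of \cite{CM,BFFG}. For all such $N$ we characterize the existence of an arbitrary SKT metric on $(P,J)$ (Theorem~\ref{main}). In dimension $5$ the necessary and sufficient condition is
$$\int_N\eta\wedge(d\eta\wedge d\eta+\Omega\wedge\Omega)=0,$$
and for quasi-Sasakian manifolds of any dimension it is $[d\eta]^2+[\Omega]^2=0$ in basic cohomology. The orbits of $\xi$ need not be closed. Over a Sasakian manifold the equations of \cite{FFUV} can hold only in dimensions $3$ and $5$, whereas our condition is realized in every odd dimension (Theorem~\ref{sasaki}). We also show that the criterion is false without the Killing hypothesis. In that case we obtain a dynamical obstruction, but not a characterization.

Fino and Vezzoni \cite{FV} conjectured that a compact complex manifold with an SKT metric and a balanced metric is K\"ahler. This is known, among other cases, for twistor spaces \cite{Ve}, for Fujiki's class $\mathcal C$ \cite{Ch}, for compact quotients of homogeneous spaces with compact isotropy \cite{Kw}, and for balanced manifolds with parallel Bismut torsion \cite{CZ}. In Section~\ref{positivity} we prove that the quadratic relation given by an SKT metric produces a pseudo-effective class (Theorem~\ref{psef}). The conjecture follows for the two families above and for all principal holomorphic torus bundles over compact K\"ahler manifolds (Corollary~\ref{FVcor}). If the characteristic classes are primitive for a K\"ahler metric, as in the balanced examples of \cite{FGV}, the Hodge index theorem is enough. A balanced metric on the total space, however, only induces a balanced metric on the base. We overcome this with a foliated version of the transcendental Morse inequality, which was conjectured in \cite{BDPP} and proved on compact K\"ahler manifolds by Tosatti \cite{To}.

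In the last section we solve the equation for SKT cones found in \cite[Theorem 3.1]{FFUV}. Over a compact manifold, every SKT cone is obtained from a K\"ahler cone by adding the real part of a $\db$-closed form (Theorem~\ref{cone}).

\section{SKT metrics on $S^1$-bundles}\label{bundles}

Manifolds are connected, $d^c=i(\db-\partial)$, and pull-backs by bundle projections are omitted. We take the fundamental forms to be $\omega=g(I\cdot,\cdot)$ and $F=h(J\cdot,\cdot)$, with the sign opposite to that of \cite{FFUV}.

Let $(N^{2n+1},I,\xi,\eta,g)$ be a normal almost contact metric manifold. Then $\Lie_\xi I=0$, $\Lie_\xi\eta=0$ and $d\eta$ is $I$-invariant \cite{Bl}. The structure is \emph{quasi-Sasakian} if $d\omega=0$, in which case $\xi$ is Killing, and \emph{Sasakian} if $d\eta=2\omega$. A form $\gamma$ is \emph{basic} if $i_\xi\gamma=\Lie_\xi\gamma=0$. We write $H_B^*$ for the cohomology of basic forms and $\phi_t$ for the flow of $\xi$.

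Let $P\to N$ be a principal $\R/\mathbb Z$-bundle with generator $U$ and connection form $\theta$, whose curvature $\Omega=d\theta$ satisfies $\Omega(I\cdot,I\cdot)=\Omega$. Lift $\xi$ and $\ker\eta$ horizontally, and put
$$J=I\ \text{ on }\ker\eta,\qquad JU=\xi,\qquad h=g+\theta^2 .$$
Our assumptions on $N$ and $\Omega$ are the integrability conditions for $J$ \cite{Og}. The form $\vartheta=\theta+i\eta$ has type $(1,0)$, and $\sigma=d\vartheta=\Omega+i\,d\eta$ has type $(1,1)$. Hence
\begin{equation}\label{ddcF}
F=\omega+\tfrac i2\vartheta\wedge\bar\vartheta,\qquad
dd^cF=dd^c\omega-\sigma\wedge\bar\sigma,\qquad
\sigma\wedge\bar\sigma=d\eta\wedge d\eta+\Omega\wedge\Omega .
\end{equation}

\begin{proposition}\label{killing}
Suppose that $\xi$ is complete. Then $h$ is SKT if and only if $\xi$ is Killing and $dd^c\omega=d\eta\wedge d\eta+\Omega\wedge\Omega$.
\end{proposition}

\begin{proof}
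By \eqref{ddcF} we only need to show that $\xi$ is Killing when $h$ is SKT. The first equation of \cite[Theorem 2.3]{FFUV} is $d(I(i_\xi d\omega))=0$. Since $i_\xi d\omega=\Lie_\xi\omega$ is $I$-invariant, this says that $d\Lie_\xi\omega=0$. Contracting with $\xi$ gives $\Lie_\xi^2\omega=0$, so $\phi_t^*\omega=\omega+t\Lie_\xi\omega$. This form is positive on $\ker\eta$ for all real $t$. Therefore $\Lie_\xi\omega=0$ and $\Lie_\xi g=0$.
\end{proof}

To deal with arbitrary metrics we use the following setting (compare \cite{IK}).

\begin{definition}
Let a compact torus $G$ act holomorphically on a compact complex manifold $M$ of dimension $n+r$. A \emph{central foliation} is a $2r$-dimensional subspace $\fh\subset{\rm Lie}(G)$, with $\exp\fh$ dense in $G$, whose nonzero vector fields vanish nowhere and such that $J\fh=\fh$. A form is \emph{basic} if it is $G$-invariant and its contractions with $\fh$ vanish. A \emph{basic K\"ahler form} is a closed basic $(1,1)$-form which is positive on $TM/\fh$.
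\end{definition}

Principal holomorphic torus bundles are examples. So is $P$, when $N$ is compact and $\xi$ is Killing. Indeed, $U$ and $\xi$ are commuting holomorphic Killing fields, and we take $\fh=\langle U,\xi\rangle$ and let $G$ be the closure of $\exp\fh$ in the isometry group. The two notions of basic form then agree.

Given a basis $Z_1,\dots,Z_r$ of $\fh^{1,0}$, an invariant Hermitian metric on $M$ determines invariant $(1,0)$-forms $\vartheta_j$ which vanish on $\fh^\perp$ and satisfy $\vartheta_j(Z_k)=\delta_{jk}$. The forms $\sigma_j=\db\vartheta_j$ and $\rho_j=\partial\vartheta_j$ are basic. For a basic $2n$-form $\gamma$ we put
$$\Theta=\tfrac i2\sum_j\vartheta_j\wedge\bar\vartheta_j,\qquad \langle\gamma\rangle=\int_M\gamma\wedge\Theta^r .$$
Since the $d\vartheta_j$ are basic, Stokes' theorem gives $\langle d\gamma'\rangle=0$ for basic $\gamma'$. So the foliation is homologically orientable. If it has a basic K\"ahler form, then by El Kacimi-Alaoui \cite{EK} the Fredholm alternative for transversally elliptic operators, the $dd^c$-lemma and the Calabi--Yau theorem hold for basic forms.

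\begin{lemma}\label{average}
If $M$ is SKT, then it has an invariant SKT metric. The invariant SKT metrics are exactly the forms $\beta+\Theta$, for some choice of the $Z_j$ and $\vartheta_j$, such that $\beta$ is a transversally positive basic $(1,1)$-form, all $\sigma_j,\rho_j$ are closed, and
\begin{equation}\label{general}
dd^c\beta=\sum_j(\sigma_j\wedge\bar\sigma_j-\rho_j\wedge\bar\rho_j).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by averaging over $G$. An invariant metric can be written as $\beta+\frac i2\sum f_{jk}\vartheta_j\wedge\bar\vartheta_k$, with $\beta$ and $f_{jk}$ basic. The part of its $dd^c$ containing two of the forms $\vartheta_j,\bar\vartheta_k$ is $\frac i2\sum dd^cf_{jk}\wedge\vartheta_j\wedge\bar\vartheta_k$. If the metric is SKT, the $f_{jk}$ are thus pluriharmonic, hence constant, and a change of basis gives $f_{jk}=\delta_{jk}$. Now
$$dd^c\Theta=-\sum_j\big(\sigma_j\wedge\bar\sigma_j-\rho_j\wedge\bar\rho_j+\partial\sigma_j\wedge\bar\vartheta_j+\vartheta_j\wedge\partial\bar\rho_j\big).$$
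The result follows because $\db\sigma_j=\partial\rho_j=\partial\sigma_j+\db\rho_j=0$.
\end{proof}

\begin{theorem}\label{main}
Let $(N^{2n+1},I,\xi,\eta,g)$ be a compact normal almost contact metric manifold with $\xi$ Killing, and let $(P,J)$ be as above.
\begin{enumerate}
\item[(a)] $(P,J)$ admits an SKT metric if and only if there are a basic $(1,1)$-form $\beta$, positive on $\ker\eta$, and a basic $(1,0)$-form $\alpha$ such that
\begin{equation}\label{criterion}
\partial\db\alpha=0,\qquad
dd^c\beta=(\sigma+\db\alpha)\wedge(\bar\sigma+\partial\bar\alpha)-\partial\alpha\wedge\db\bar\alpha .
\end{equation}
\item[(b)] If $n=2$, this happens if and only if $\int_N\eta\wedge(d\eta\wedge d\eta+\Omega\wedge\Omega)=0$.
\item[(c)] If $N$ is quasi-Sasakian, it happens if and only if $[d\eta]^2+[\Omega]^2=0$ in $H^4_B(N)$.
\end{enumerate}
In cases {\rm (b)} and {\rm (c)} the SKT metric can be taken to be $g'+\theta^2$, where $g'$ is compatible with the same $(I,\xi,\eta)$. In case {\rm (b)} one can choose $g'$ conformal to $g$ on $\ker\eta$.
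\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{average} with $r=1$, since after rescaling the metric we can take $\vartheta_1=\vartheta+\alpha$. In particular, the forms $\partial\alpha$ and $\db\alpha$ in \eqref{criterion} are closed.

(b) The integral is a nonzero constant multiple of $\langle\sigma\wedge\bar\sigma\rangle$. Since $n=2$, a count of bidegrees shows that the right-hand side of the second equation in \eqref{criterion} equals
$$(\sigma+d\alpha)\wedge(\bar\sigma+d\bar\alpha)-2\,d(\alpha\wedge\db\bar\alpha).$$
So \eqref{criterion} implies $\langle\sigma\wedge\bar\sigma\rangle=0$.

For the converse, consider the elliptic operator $\Delta v=\tr_F dd^cv$ on $P$. Its kernel consists of the constants, so the image of its adjoint $\Delta^*$ consists of the functions with mean zero. By Gauduchon \cite{Ga}, $\Delta^*u_0=0$ for some $u_0>0$. Both operators commute with $G$. For basic $v$ we have $(\Delta v)\,\omega^2=2\,dd^cv\wedge\omega$, and integration by parts gives $(\Delta^*u)\,\omega^2=2\,dd^c(u\omega)$ for basic $u$. If $\langle\sigma\wedge\bar\sigma\rangle=0$, we can therefore solve $\Delta^*u=2\,\sigma\wedge\bar\sigma/\omega^2$. After averaging, $u$ and $u_0$ are basic. For a large constant $C$, the forms $\beta=(u+Cu_0)\,\omega$ and $\alpha=0$ satisfy (a).

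(c) Assume \eqref{criterion}. By the $dd^c$-lemma the closed forms $\db\alpha$ and $\partial\alpha$ are zero in $H^2_B$, so $[\sigma\wedge\bar\sigma]=0$. For the converse we argue as in \cite{GGP}. The $dd^c$-lemma gives a real basic $(1,1)$-form $\beta_0$ with $dd^c\beta_0=\sigma\wedge\bar\sigma$, and we take $\beta=\beta_0+C\omega$ and $\alpha=0$.

In both cases $g'=\beta(\cdot,I\cdot)+\eta^2$ has the stated properties.
\end{proof}

\begin{remark}
For $n\geq3$ one cannot replace (a) by the condition in (c) without a transverse hypothesis. If $N=X\times S^1$ and $d\eta=\Omega=0$, then $X\times T^2$ is SKT exactly when the arbitrary compact complex manifold $X$ is.
\end{remark}

\subsection{Examples}
We first compare Theorem~\ref{main} with the equations of \cite{FFUV} over Sasakian manifolds. Bott towers were used as bases of SKT torus bundles in \cite{CHP}. The point below is that one of the two characteristic classes can be made ample.

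\begin{theorem}\label{sasaki}
If $N^{2n+1}$ is Sasakian and $n\geq3$, then $h$ is never SKT. Nevertheless, for every $n\geq2$ there is a compact simply-connected Sasakian manifold $N^{2n+1}$ with an $S^1$-bundle $P$ such that $(P,J)$ is SKT, has finite fundamental group, and admits no K\"ahler metric.
\end{theorem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Omega$ with respect to $d\eta$ at a point. If $h$ is SKT, then \eqref{ddcF} gives $\lambda_j\lambda_k=-1$ for all $j\neq k$. This is impossible for three real numbers.

We construct simply-connected projective manifolds $X_n$ of dimension $n$, with divisor classes $a_n,b_n$, such that $a_n$ is ample and $a_n^2+b_n^2=0$. Start with $X_1=\mathbb P^1$, the class $a_1$ of a point, and $b_1=0$. Given $X_n$, choose a holomorphic line bundle $L$ with $c_1(L)=b_n$ and put $X_{n+1}=\mathbb P(L\oplus L^{-1})$. The relatively ample class $y=c_1(\mathcal O(1))$ satisfies $y^2=b_n^2=-a_n^2$. For a large integer $k$ the class $a_{n+1}=ka_n+y$ is ample, and with $b_{n+1}=ky-a_n$ we get
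$$a_{n+1}^2+b_{n+1}^2=(k^2+1)(a_n^2+y^2)=0 .$$
Let $N\to X_n$ be the circle bundle with Chern class $a_n$, with a connection $\eta$ whose curvature is a K\"ahler form. Then $N$ is Sasakian. Let $P\to N$ be the pull-back of the circle bundle with Chern class $b_n$, with a connection whose curvature has type $(1,1)$. By Theorem~\ref{main}(c), $(P,J)$ is SKT.

The class $a_n$ is indivisible, and $a_n,b_n$ are linearly independent for $n\geq2$. The homotopy sequences give $\pi_1(N)=0$ and show that $\pi_1(P)$ is finite. Finally, $d\eta$ is a nonzero exact semipositive $(1,1)$-form on $P$, which excludes K\"ahler metrics.
\end{proof}

We now turn to the Killing hypothesis. The following obstruction does not require it.

\begin{proposition}\label{growth}
Let $N$ be compact and let $(P,J)$ admit an SKT metric. If $\varphi$ is a holomorphic map from a neighbourhood of a closed disc to $P$, then the area of $\phi_t\circ\varphi$ over the disc is $O(t^2)$ as $|t|\to\infty$.
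\end{proposition}

\begin{proof}
Average the metric over $S^1$ and pull it back by the holomorphic map $(z,w)\mapsto\exp(sU+t\xi)\varphi(z)$, where $w=s+it$. We obtain a form
$$i\,(a\,dz\wedge d\bar z+b\,dz\wedge d\bar w+\bar b\,dw\wedge d\bar z+f\,dw\wedge d\bar w),$$
independent of $s$, with $f$ bounded, $|b|^2\leq af$ and $a_{w\bar w}+f_{z\bar z}=2\re b_{w\bar z}$. Let $\chi(z)$ be a cut-off function equal to $1$ on the disc, and let $\mathcal A(t)$ be the integral of $\chi^2a$ in the variable $z$. Integration by parts gives $\mathcal A''=O(1)+\mathcal B'$, where $|\mathcal B|\leq C\int|b\,(\chi^2)_{\bar z}|\leq C'\sqrt{\mathcal A}$. Hence $|\mathcal A'|\leq C''(1+|t|+\sqrt{\mathcal A})$, and $\sqrt{\mathcal A+1+t^2}$ has bounded derivative.
\end{proof}

\begin{example}
The mapping torus $N$ of an automorphism of a compact complex surface is a normal almost contact manifold with $d\eta=0$. For $P=N\times S^1$ and $\Omega=0$, the integral in Theorem~\ref{main}(b) vanishes.

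Take first the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the square of an elliptic curve. Discs in the unstable direction grow exponentially, so $P$ is not SKT (compare the suspensions in \cite{FGVe}). Thus (b) is false without the Killing hypothesis.

Take next ${\rm diag}(1,2,4)$ acting on $\mathbb P^2$. Then $P$ is a projective bundle over an elliptic curve, hence K\"ahler. But $\xi$ is Killing for no metric, so by Proposition~\ref{killing} no metric $g'+\theta^2$ is SKT.

We do not know whether the condition in (b) remains necessary for arbitrary $\xi$.
\end{example}

\section{Pseudo-effective classes and balanced metrics}\label{positivity}

In this section $(M,\fh)$ is a central foliation with a basic K\"ahler form $\kappa$, and wedge signs are omitted inside $\langle\ \rangle$. The class of a closed real basic $(1,1)$-form $a$ is \emph{pseudo-effective} if $a+dd^cu\geq0$ for some $G$-invariant quasi-plurisubharmonic function $u$. Such classes pair nonnegatively with products of $n-1$ closed semipositive basic forms. They form a closed convex cone, by the $L^1$-compactness of normalized potentials.

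\begin{theorem}\label{psef}
Let $a_1,\dots,a_k$ be closed real basic $(1,1)$-forms whose classes are not all zero. Suppose that
\begin{equation}\label{relation}
\sum_j[a_j]^2=\sum_l[\rho_l\wedge\bar\rho_l]\quad\text{in }H^4_B
\end{equation}
for some closed basic $(2,0)$-forms $\rho_l$, possibly zero. Then the span of the $[a_j]$ contains a nonzero pseudo-effective class.
\end{theorem}

We need some preparation. Let $A$ be a basic K\"ahler form and let $\Gamma$ be a product of $n-2$ closed semipositive basic $(1,1)$-forms. Every closed real basic $(1,1)$-form $x$ satisfies the Hodge index inequality
\begin{equation}\label{index}
\langle xA\Gamma\rangle^2\geq\langle x^2\Gamma\rangle\langle A^2\Gamma\rangle .
\end{equation}
The usual proof applies. By continuity we may assume that the factors of $\Gamma$ are K\"ahler, and by subtracting a multiple of $A$ that $\langle xA\Gamma\rangle=0$. Solving a linear transversally elliptic equation, we change $x$ within its class so that $x\wedge A\wedge\Gamma=0$. Alexandrov's inequality for mixed discriminants then gives $x^2\wedge\Gamma\leq0$, with equality only where $x=0$. The argument also shows that
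\begin{equation}\label{equality}
\langle x\kappa^{n-1}\rangle=\langle x^2\kappa^{n-2}\rangle=0\quad\Longrightarrow\quad[x]=0 .
\end{equation}

By a \emph{modification} $\nu\colon\tilde M\to M$ we mean a composition of blow-ups with smooth $G$-invariant centres. The action of $G$ and the central foliation lift to $\tilde M$, and we use $\nu^*\Theta$ to define $\langle\ \rangle$ there. For an invariant effective $\R$-divisor $D$, the Poincar\'e--Lelong formula and averaging give an invariant function $\ell_D$ with
$$dd^c\ell_D=[D]-\gamma_D,\qquad\gamma_D\text{ smooth}.$$
The form $\gamma_D$ is basic, since it equals $-dd^c\ell_D$ away from $D$, and its class is pseudo-effective. For a suitable effective exceptional $\R$-divisor $E$ and a suitable $\ell_E$, the form $\nu^*\kappa-\gamma_E$ is basic K\"ahler. For one blow-up this is the standard construction, because positivity of $-\gamma_E$ along the exceptional fibres survives averaging. The general case follows by induction.

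For $r=0$, the next two lemmas amount to Tosatti's theorem \cite{To} together with Boucksom's form of Fujita approximation \cite{Bo}, and we claim no novelty in that case. Here the leaves need not be closed, so we give full proofs.

\begin{lemma}\label{morse}
Let $A,B$ be basic K\"ahler forms with $c=\langle A^n-nA^{n-1}B\rangle/\langle B^n\rangle>0$. There is an invariant quasi-plurisubharmonic function $u$ such that $T=A-B+dd^cu$ is positive and its absolutely continuous part satisfies $T_{ac}^n\geq cB^n$ almost everywhere.
\end{lemma}

\begin{proof}
For $0<\delta<1$ choose a smooth function $\psi\colon(0,\infty)\to(0,\infty)$ such that $\psi'>0$, $\log\psi$ is concave, $\psi(0^+)=0$, and $\psi(x)\geq x-1$ with equality for $x\geq1+\delta$. It suffices to take $(\log\psi)'$ positive, decreasing, not integrable at $0$, at most $1/(x-1)$ for $x>1$, and equal to $1/(x-1)$ for $x\geq1+\delta$.

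For a function $v$ on $M$, let $\mu_1,\dots,\mu_{n+r}$ be the eigenvalues of $A+2\Theta+dd^cv$ with respect to the Hermitian metric $B+\Theta$. When they are positive, put $f[v]=\sum\log\psi(\mu_i)$. We solve
$$f[v_t]=(1-t)f[0]+b_t,\qquad\sup v_t=0,\qquad b_t\in\R,\quad 0\leq t\leq1,$$
by the continuity method. On the positive orthant, $\sum\log\psi(\mu_i)$ is symmetric and concave, has positive partial derivatives, and tends to $-\infty$ at the boundary. It tends to $+\infty$ along rays, and when any one $\mu_i$ does. So the structure conditions of Sz\'ekelyhidi \cite{Sz} hold, and $0$ is a $\mathcal C$-subsolution for every right-hand side. Under these hypotheses, \cite[Theorem 2]{Sz} bounds normalized solutions in $C^{2,\alpha}$ on any compact Hermitian manifold. The constants $b_t$ are bounded by the maximum principle, so Schauder theory gives closedness. Openness holds because the linearized operator has index zero, its kernel consists of the constants, and its image contains no nonzero constant.

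Put $u_\delta=v_1$ and $c_\delta=e^{b_1}$. By the maximum principle $u_\delta$ is unique, hence $G$-invariant. So $dd^cu_\delta$ is basic, and $r$ of the eigenvalues equal $2$. Since $\psi(2)=1$, the eigenvalues $\mu_1,\dots,\mu_n$ of $A+dd^cu_\delta$ with respect to $B$ satisfy
$$c_\delta=\prod_{i=1}^n\psi(\mu_i)\geq\prod_{i=1}^n\max(\mu_i-1,0)\geq\Big(1-\sum_{i=1}^n\frac1{\mu_i}\Big)\prod_{i=1}^n\mu_i .$$
Multiplying by $B^n$ and integrating gives $c_\delta\geq c$.

Let $T_\delta=A-B+dd^cu_\delta$. In a relatively compact foliated chart, regard basic $(1,1)$-forms as Hermitian $n\times n$ matrices. Fix a constant matrix $H>0$ with $\det H=1$. We claim that, for small $\delta$,
\begin{equation}\label{trace}
\tr(HT_\delta)\geq n\,(c\det B)^{1/n}.
\end{equation}
Where all $\mu_i\geq1+\delta$, we have $T_\delta>0$ and $\det T_\delta=c_\delta\det B$, so \eqref{trace} follows from the arithmetic-geometric mean inequality. Elsewhere some $\psi(\mu_i)\leq\delta$. This is impossible if $n=1$ and $\delta<c$. If $n>1$ it forces $\max\mu_i\geq(c/\delta)^{1/(n-1)}$. As all $\mu_i$ are positive, $\tr(HT_\delta)$ is then uniformly large, and the claim follows.

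Since $A+dd^cu_\delta\geq0$ and $\sup u_\delta=0$, a subsequence converges in $L^1$ to an invariant quasi-plurisubharmonic function $u$. The inequality \eqref{trace} passes to the limit as an inequality of measures, for every $H$. Thus $T\geq0$. Taking absolutely continuous parts, and the infimum over a countable dense set of matrices $H$, we get $\det T_{ac}\geq c\det B$.
\end{proof}

\begin{lemma}\label{fujita}
Let $A,B$ be basic K\"ahler forms and let $0<m_0<\langle A^n-nA^{n-1}B\rangle$. There are a modification $\nu$ and a basic K\"ahler form $A'$ on $\tilde M$ such that $[\nu^*(A-B)-A']$ is pseudo-effective and $\langle A'^n\rangle\geq m_0$.
\end{lemma}

\begin{proof}
Put $c=m_0/\langle B^n\rangle$ and $\chi=A-(1+2\eps)B$. For small $\eps>0$, Lemma~\ref{morse} gives an invariant $u$ with $T=\chi+dd^cu\geq0$ and $T_{ac}^n\geq cB^n$.

By Demailly's regularization theorem on compact Hermitian manifolds (\cite{De}, \cite[Theorem 3.2]{DP}), there is a function $w\geq u$ with
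$$\chi+dd^cw\geq-\eps(B+\Theta),$$
which is locally of the form $\lambda\log\sum|f_j|^2+O(1)$. Here $\lambda>0$ is a constant and the $f_j$ generate a coherent ideal sheaf $\mathcal I$. By the Noetherian property and compactness, $\sum_{\tau\in G}\tau^*\mathcal I$ is a finite sum $\sum_i\tau_i^*\mathcal I$. Replacing $w$ by $\max_i\tau_i^*w$, we may assume that $\mathcal I$ is invariant. Canonical principalization \cite{BM} is equivariant. It gives a modification $\nu$ and an invariant effective $\R$-divisor $D$ such that $b=\nu^*w-\ell_D$ is bounded.

Put $R=\nu^*\chi-\gamma_D$, and choose a basic K\"ahler form $\tilde B=\nu^*B-\gamma_E$ with $E$ effective. The function $b$ extends across $D$ and satisfies $R+dd^cb\geq-\eps\nu^*(B+\Theta)$. As it is bounded, the regularization theorem gives a smooth $b'$ with
$$R+dd^cb'>-\eps\nu^*(B+\Theta)-\eps(\tilde B+\nu^*\Theta).$$
After averaging, $b'$ is invariant. The closed basic form
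$$A'=R+\eps\nu^*B+\eps\tilde B+dd^cb'$$
is then positive on the kernel of $\nu^*\Theta$, so it is basic K\"ahler. The class $[\nu^*(A-B)-A']=[\gamma_D+\eps\gamma_E]$ is pseudo-effective.

It remains to estimate the volume. The function $\nu^*u-\ell_D\leq b$ is bounded above, so it extends across $D$ as the potential of a positive current $S$ in the class $[R]$. Away from $D$ we have $S=\nu^*T$, hence $S_{ac}^n\geq c\,\nu^*B^n$. For $\delta>0$ the basic Calabi--Yau theorem gives a basic K\"ahler form $A_\delta\in[A']$ with $A_\delta^n=k_\delta(\nu^*B^n+\delta\tilde B^n)$, where $k_\delta$ is constant. By the arithmetic-geometric mean inequality,
$$\langle A'^n\rangle\geq\langle RA_\delta^{n-1}\rangle\geq\langle S_{ac}A_\delta^{n-1}\rangle\geq c^{1/n}k_\delta^{1-1/n}\langle B^n\rangle .$$
As $\delta\to0$ we have $k_\delta\to\langle A'^n\rangle/\langle B^n\rangle$. Therefore $\langle A'^n\rangle\geq c\langle B^n\rangle=m_0$.
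\end{proof}

The first half of the next proof maximizes a volume, an idea which goes back to \cite{BDPP} and \cite{LX}.

\begin{proof}[Proof of Theorem~\ref{psef}]
If $n=1$, every class in $H_B^2$ is a multiple of $[\kappa]$, so let $n\geq2$. Let $W$ be the span of the $[a_j]$, and suppose that it contains no nonzero pseudo-effective class. Then
$$K=\{v\in W:\ [\kappa]+v\text{ is pseudo-effective}\}$$
is bounded, since otherwise a limit of unit vectors $v/|v|$ would be pseudo-effective.

Call a basic K\"ahler form $A$ on a modification \emph{admissible} if $\nu^*([\kappa]+v)-[A]$ is pseudo-effective for some $v\in W$. Quasi-plurisubharmonic potentials for $\nu^*([\kappa]+v)$ descend to $M$, so $v\in K$. From now on we omit $\nu^*$. Choose $C$ so that $-C\kappa\leq a_j\leq C\kappa$ and so that $(C-1)[\kappa]-v$ is K\"ahler for all $v\in K$. Then $[C\kappa-A]$ is pseudo-effective for every admissible $A$. Hence the numbers $s_p=\langle A^p\kappa^{n-p}\rangle$ satisfy $s_p\leq Cs_{p-1}$, and
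\begin{equation}\label{bounds}
C^{p-n}\langle A^n\rangle\leq s_p\leq C^p\langle\kappa^n\rangle .
\end{equation}
In particular, the supremum $m$ of $\langle A^n\rangle$ over all admissible $A$ is finite. It is positive because $\kappa$ is admissible.

Let $A$ be admissible, let $a=\pm a_j$, and let $0<t\leq1$. Apply Lemma~\ref{fujita} to $(1+\delta)A+t(a+C\kappa)$ and $\delta A+tC\kappa$. Their difference is $A+ta$, so the resulting forms $A'$ are admissible. Letting $\delta\to0$, we get
$$m\geq\big\langle(A+t(a+C\kappa))^n-ntC\kappa\,(A+t(a+C\kappa))^{n-1}\big\rangle\geq\langle A^n\rangle+nt\langle aA^{n-1}\rangle-C't^2 .$$
The first inequality is trivial if the middle term is not positive. By \eqref{bounds}, $C'$ does not depend on $A$ or $t$. Now let $A$ run through a sequence with $\langle A^n\rangle\to m$. Since $t$ is arbitrary, we obtain the case $p=0$ of
\begin{equation}\label{induction}
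\langle a_jA^{n-1-p}\kappa^p\rangle\longrightarrow0\qquad\text{for all }j .
\end{equation}

We prove \eqref{induction} for all $p\leq n-1$ by induction. Assume it for some $p\leq n-2$, and put
$$q(x,y)=\langle xyA^{n-2-p}\kappa^p\rangle,\qquad Q(x,y)=\frac{q(x,A)\,q(y,A)}{q(A,A)}-q(x,y).$$
By \eqref{index}, $Q$ is positive semidefinite. By \eqref{bounds}, $q(A,A)$ is bounded away from zero, while $q(\kappa,A)$ and $Q(\kappa,\kappa)$ are bounded. The forms $\rho_l\wedge\bar\rho_l$ are positive, so \eqref{relation} gives $\sum_jq(a_j,a_j)\geq0$. Since $q(a_j,A)\to0$, it follows that $Q(a_j,a_j)\to0$ for every $j$. The Cauchy--Schwarz inequality yields $Q(a_j,\kappa)\to0$, and hence $q(a_j,\kappa)\to0$. This is \eqref{induction} for $p+1$.

For $p=n-1$ we obtain $\langle a_j\kappa^{n-1}\rangle=0$. By \eqref{index} each $\langle a_j^2\kappa^{n-2}\rangle$ is nonpositive, and by \eqref{relation} their sum is nonnegative. So they all vanish, and \eqref{equality} gives $[a_j]=0$ for all $j$. This is a contradiction.
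\end{proof}

\begin{theorem}\label{FVthm}
Let $(M,\fh)$ be a central foliation with a basic K\"ahler form. Suppose that $M$ admits an SKT metric but no K\"ahler metric. Then $M$ carries a nonzero closed positive $(1,1)$-current which is the $(1,1)$-part of an exact current. In particular, $M$ admits no balanced metric.

If $M=P$ with $N$ quasi-Sasakian, then some nonzero class in the span of $[d\eta]$ and $[\Omega]$ is pseudo-effective.
\end{theorem}

\begin{proof}
Take $\vartheta_j,\sigma_j,\rho_j$ as in Lemma~\ref{average}. By \eqref{general}, the real and imaginary parts of the $\sigma_j$ satisfy \eqref{relation}.

Suppose that all $[\sigma_j]$ vanish. Then the $\rho_j$ vanish too: this is clear for $n\leq1$, and otherwise $\sum\langle\rho_j\bar\rho_j\kappa^{n-2}\rangle=0$. Write $\sigma_j=\db\partial u_j$ with $u_j$ basic. The forms $\vartheta_j'=\vartheta_j-\partial u_j$ are closed, so $\kappa+\frac i2\sum\vartheta_j'\wedge\bar\vartheta_j'$ is a K\"ahler metric, contrary to our assumption.

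Theorem~\ref{psef} therefore gives a current $T=\re\sum c_j\sigma_j+dd^cu\geq0$ in a nonzero basic class. It is nonzero, since otherwise $u$ would be smooth and the class would vanish. It is the $(1,1)$-part of $d(\re\sum c_j\vartheta_j+d^cu)$. A balanced metric $F_0$ would give $0<\int_MT\wedge F_0^{n+r-1}=0$.

Finally, for $M=P$ the class $[\sigma_1]$ is a multiple of $[\Omega]+i[d\eta]$, by the proof of Theorem~\ref{main}(c).
\end{proof}

\begin{corollary}\label{FVcor}
Each of the following manifolds is K\"ahler as soon as it admits both an SKT metric and a balanced metric:
\begin{enumerate}
\item[(a)] $(P,J)$, for $N$ compact and quasi-Sasakian;
\item[(b)] $(P,J)$, for $N$ compact of dimension $5$ with $\xi$ Killing;
\item[(c)] any principal holomorphic torus bundle over a compact K\"ahler manifold.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{FVthm} applies directly in cases (a) and (c). In case (b), average the square of a balanced metric over $G$. This gives a closed, invariant, strictly positive $(2,2)$-form $\Psi$, and $i_\xi i_U\Psi$ is a basic K\"ahler form. So the theorem applies again.
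\end{proof}

\section{SKT metrics on Riemannian cones}\label{cones}

Let $N$ be a normal almost contact metric manifold. On $N\times\R^+$ consider the metric $t^2g+dt^2$ and the complex structure given by $J=I$ on $\ker\eta$ and $JU=\xi$, where now $U=t\,\partial_t$. The vector field $Z=\frac12(U-i\xi)$ is holomorphic. Since $d^c\log t=\eta$, the fundamental form is
\begin{equation}\label{coneform}
F=t^2\omega+t\,dt\wedge\eta=\tfrac14dd^ct^2+\Phi,\qquad\Phi=t^2\big(\omega-\tfrac12d\eta\big).
\end{equation}
In \cite[Theorem 3.1]{FFUV} the SKT condition is written as a second-order equation for $\omega$. Its solutions are as follows.

\begin{theorem}\label{cone}
The cone is SKT if and only if $F=\frac14dd^ct^2+\re\Sigma$ for a complex $(1,1)$-form $\Sigma$ with
\begin{equation}\label{Sigma}
\db\Sigma=0,\qquad i_U\Sigma=i_\xi\Sigma=0,\qquad\Lie_U\Sigma=2\Sigma .
\end{equation}
The form $\Sigma$ is unique, and it vanishes exactly when the cone is K\"ahler. If the cone is SKT and $\xi$ is complete, then $(I,\xi,\eta)$ together with $\frac12(g+\phi_{\pi/2}^*g)$ is a Sasakian structure.
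\end{theorem}

\begin{proof}
The real part of a $\db$-closed $(1,1)$-form is pluriclosed, so the condition is sufficient.

Conversely, let $\partial\db\Phi=0$. Since $Z$ is holomorphic, $\Lie_Z=\partial i_Z+i_Z\partial$ and $\db i_Z+i_Z\db=0$. Using $i_Z\Phi=0$, we find
$$0=i_Z\partial\db\Phi=\Lie_Z\db\Phi=\db\Lie_Z\Phi .$$
Thus $\Sigma=\Lie_Z\Phi$ satisfies \eqref{Sigma}, and $2\Phi=\Lie_U\Phi=\Sigma+\bar\Sigma$.

Any solution of \eqref{Sigma} has $\Lie_{\bar Z}\Sigma=i_{\bar Z}\db\Sigma=0$. Hence $\Lie_Z\Sigma=2\Sigma$ and $\Lie_\xi\Sigma=2i\Sigma$. It follows that $\Sigma=\Lie_Z\re\Sigma$, which proves uniqueness. If $d\Phi=0$, then $2\Phi=i_Ud\Phi=0$, so the cone is K\"ahler only when $\Sigma=0$.

If $\xi$ is complete, then $\phi_{\pi/2}^*\Sigma=-\Sigma$. By \eqref{coneform} this gives $\omega+\phi_{\pi/2}^*\omega=d\eta$, which is the Sasakian condition for the averaged metric.
\end{proof}

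\begin{example}
Let $(I,\xi,\eta,g_0)$ be the standard Sasakian structure on $S^{2n+1}$, with $n\geq1$. Let $q\neq0$ be a homogeneous quadratic polynomial on $\C^{n+1}$ with $|q|<1$ on the sphere. The form $\Sigma=\frac12q\,d\eta$ satisfies \eqref{Sigma}. So the cone over
$$g=(1+\re q)\,(g_0-\eta^2)+\eta^2$$
is SKT and not K\"ahler. In contrast with Proposition~\ref{killing}, the field $\xi$ is not Killing. For $n=1$, this shows that the statement in \cite[Remark 3.2]{FFUV} that an SKT cone over a $3$-manifold has Sasakian link needs an additional hypothesis. It holds if $\xi$ is Killing, and then in every dimension, because $\Lie_\xi\Phi=0$ forces $\Sigma=0$.
\end{example}

{\small
\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone, P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, \emph{Invent. Math.} {\bf 128} (1997), 207--302.

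\bibitem{Bi} J.-M. Bismut, A local index theorem for non-K\"ahler manifolds, \emph{Math. Ann.} {\bf 284} (1989), 681--699.

\bibitem{Bl} D. E. Blair, \emph{Riemannian geometry of contact and symplectic manifolds}, Progr. Math. {\bf 203}, Birkh\"auser, 2002.

\bibitem{Bo} S. Boucksom, On the volume of a line bundle, \emph{Internat. J. Math.} {\bf 13} (2002), 1043--1063.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, \emph{J. Algebraic Geom.} {\bf 22} (2013), 201--248.

\bibitem{BFFG} B. Brienza, A. Fino, U. Fowdar, G. Grantcharov, Sasaki with torsion manifolds and string backgrounds, arXiv:2608.08781.

\bibitem{CZ} S. Chen, F. Zheng, The Fino--Vezzoni conjecture on balanced Bismut torsion-parallel manifolds, arXiv:2608.13887.

\bibitem{Ch} I. Chiose, Obstructions to the existence of K\"ahler structures on compact complex manifolds, \emph{Proc. Amer. Math. Soc.} {\bf 142} (2014), 3561--3568.

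\bibitem{CHP} H. Coban, C. Haciyusufoglu, M. Poddar, A construction of SKT manifolds using toric geometry, arXiv:2005.01085.

\bibitem{CM} D. Conti, T. B. Madsen, The odd side of torsion geometry, arXiv:1207.3072.

\bibitem{De} J.-P. Demailly, Regularization of closed positive currents and intersection theory, \emph{J. Algebraic Geom.} {\bf 1} (1992), 361--409.

\bibitem{DP} J.-P. Demailly, M. P\u aun, Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold, \emph{Ann. of Math.} {\bf 159} (2004), 1247--1274.

\bibitem{EK} A. El Kacimi-Alaoui, Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications, \emph{Compositio Math.} {\bf 73} (1990), 57--106.

\bibitem{FFUV} M. Fern\'andez, A. Fino, L. Ugarte, R. Villacampa, Strong K\"ahler with torsion structures from almost contact manifolds, arXiv:0909.3946.

\bibitem{FGVe} A. Fino, G. Grantcharov, M. Verbitsky, Special Hermitian structures on suspensions, arXiv preprint, 2022.

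\bibitem{FGV} A. Fino, G. Grantcharov, L. Vezzoni, Astheno-K\"ahler and balanced structures on fibrations, arXiv:1608.06743.

\bibitem{FV} A. Fino, L. Vezzoni, Special Hermitian metrics on compact solvmanifolds, \emph{J. Geom. Phys.} {\bf 91} (2015), 40--53.

\bibitem{GJS} M. Garcia-Fernandez, J. Jordan, J. Streets, Non-K\"ahler Calabi--Yau geometry and pluriclosed flow, arXiv:2106.13716.

\bibitem{Ga} P. Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle, \emph{C. R. Acad. Sci. Paris} {\bf 285} (1977), 387--390.

\bibitem{GGP} D. Grantcharov, G. Grantcharov, Y. S. Poon, Calabi--Yau connections with torsion on toric bundles, \emph{J. Differential Geom.} {\bf 78} (2008), 13--32.

\bibitem{IK} H. Ishida, H. Kasuya, Transverse K\"ahler structures on central foliations of complex manifolds, \emph{Ann. Mat. Pura Appl.} {\bf 198} (2019), 61--81.

\bibitem{Kw} J. Kwong, The Fino--Vezzoni conjecture on homogeneous spaces, arXiv:2608.08665.

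\bibitem{LX} B. Lehmann, J. Xiao, Positivity functions for curves on algebraic varieties, \emph{Algebra Number Theory} {\bf 13} (2019), 1243--1279.

\bibitem{Og} Y. Ogawa, Some properties on manifolds with almost contact structures, \emph{Tohoku Math. J.} {\bf 15} (1963), 148--161.

\bibitem{Sw} A. Swann, Twisting Hermitian and hypercomplex geometries, \emph{Duke Math. J.} {\bf 155} (2010), 403--431.

\bibitem{Sz} G. Sz\'ekelyhidi, Fully non-linear elliptic equations on compact Hermitian manifolds, \emph{J. Differential Geom.} {\bf 109} (2018), 337--378.

\bibitem{Th} F. Thiella, Non-K\"ahler metrics on complex manifolds of LVMB type, arXiv:2605.28621.

\bibitem{To} V. Tosatti, Transcendental Morse inequality on K\"ahler manifolds, arXiv:2608.30153.

\bibitem{Ve} M. Verbitsky, Rational curves and special metrics on twistor spaces, \emph{Geom. Topol.} {\bf 18} (2014), 897--909.

\end{thebibliography}
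}
\end{document}
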